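\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\cN}{{\cal N}}
\newcommand{\cR}{{\cal R}}

\title{Condensation temperature of a trapped Bose gas\\
to third order in the scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the interaction shift of the condensation temperature of a
dilute Bose gas in a wide harmonic trap to third order in
$\alpha=a/\lambda_{T_c^0}$, with critical fluctuations included. Here $a$ is
the scattering length and $\lambda_{T_c^0}$ the thermal wavelength at the
ideal-gas transition. The third-order term of $\Delta T_c/T_c^0$ is
approximately $(-933.3\ln\alpha-2555-1.571\,r_e/a)\,\alpha^3$, with $r_e$ the
effective range. It needs no non-perturbative input beyond the lattice
constant that already enters at second order. We also obtain the leading
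logarithm at fourth order, and we find that the accepted second-order
constant $-155.0$ must be replaced by $-162.5$. For the semiclassical
Hartree-Fock model we prove that the first non-analytic term is
$\alpha^4\ln\alpha$, one order later than previously claimed, and that the
model cannot produce the measured curvature of $\Delta T_c$ at any coupling.
\end{abstract}

Dilute atomic vapours have been Bose-condensed in traps since 1995
\cite{Anderson,Davis}; see \cite{Dalfovo} for a review. Their s-wave
scattering length $a$ can be tuned, so the dependence of the condensation
temperature $T_c$ on $a$ is a direct test of many-body theory. We consider
repulsive interactions, $a>0$. We write $T_c^0$ for the ideal-gas transition
temperature, $\Delta T_c=T_c-T_c^0$, $\lambda_T=\sqrt{2\pi\hbar^2/Mk_BT}$ for
the thermal wavelength of atoms of mass $M$, and $\zeta_s\equiv\zeta(s)$. The
small parameter is $\alpha=a/\lambda_{T_c^0}$.

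In a uniform gas, mean-field (MF) theory gives no shift. The leading effect,
$\Delta T_c/T_c^0\simeq1.8\,\alpha$, comes from long-wavelength fluctuations.
These are described by a classical O(2) field theory \cite{Baym}, which has
been simulated on the lattice \cite{AM,KPS}. Arnold, Moore and
Tom\'a\v{s}ik extended this result to second order \cite{AMT}.

For $N$ atoms in a harmonic trap of geometric mean frequency $\omega$, one has
$k_BT_c^0=\hbar\omega(N/\zeta_3)^{1/3}$, and the leading shift is a MF effect
\cite{GPS} (see \cite{DS} for a rigorous analogue with long-range forces).
Within the semiclassical Hartree-Fock (HF) model, Briscese \cite{Briscese}
obtained
\begin{equation}\label{MF}
\Delta T_c/T_c^0=b_1\alpha+b_2\alpha^2+\psi[\alpha],\qquad
b_1\simeq-3.426,\quad b_2\simeq18.8 .
\end{equation}
The remainder $\psi=o(\alpha^2)$ was left undetermined. It was argued in
\cite{Briscese} that $\psi'''[0]$ is infinite, and that $\psi$ might account
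for the much larger quadratic coefficient measured in $^{39}$K. That
coefficient is $46\pm5$ \cite{Smith}, or $42\pm2$ when $b_1$ is held at its
theoretical value \cite{SH}. Second-order MF expansions for power-law traps
had been given by Zobay \cite{Zobay}; see also \cite{ZMK}.

To our knowledge, the furthest controlled result beyond MF theory is that of
Arnold and Tom\'a\v{s}ik \cite{AT} (see also \cite{Kastening}), who replaced
$b_2$ by $-45.86\ln\alpha-155.0$. They pointed out that the next order
depends on more than the scattering length, and that the critical region at
the centre of the trap contributes to $N$ only at order $\alpha^4$.

Here we build on these two observations to obtain the next order. For a
short-range potential with effective range $r_e=O(a)$, we find in the
thermodynamic limit
\begin{equation}\label{main}
\begin{split}
\frac{\Delta T_c}{T_c^0}={}&b_1\alpha+(c_2'\ln\alpha+c_2'')\,\alpha^2
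+\Big(c_3'\ln\alpha+c_3''+c_3^r\,\frac{r_e}{a}\Big)\alpha^3\\
&+\frac{1024\pi^2}{9\zeta_3}\,\alpha^4\ln^3\alpha+O(\alpha^4\ln^2\alpha),
\end{split}
\end{equation}
where $c_2'=-32\pi\zeta_2/3\zeta_3$ as in \cite{AT}, and
\begin{equation}\label{values}
c_2''\simeq-162.5,\qquad c_3'\simeq-933.3,\qquad
c_3''\simeq-2555,\qquad c_3^r\simeq-1.571 .
\end{equation}
The third- and fourth-order terms are new, and $c_2''$ corrects the value of
\cite{AT}. We also settle the questions about $\psi$. In the HF model we prove
that
\begin{equation}\label{psi}
\psi[\alpha]=b_3\alpha^3+\frac{256\pi^2}{3\zeta_3}\,\alpha^4\ln\alpha
+O(\alpha^4),\qquad b_3\simeq-61.6,
\end{equation}
with $\psi'''[0]=6b_3$ finite, and that
\begin{equation}\label{bound}
\Delta T_c/T_c^0\le b_1\alpha+\tfrac52b_1^2\alpha^2
\quad\text{for every }\alpha>0,\qquad \tfrac52b_1^2\simeq29.3 .
\end{equation}

Equations (\ref{psi}) and (\ref{bound}) are theorems about the HF equations.
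Equation (\ref{main}) is a field-theoretic result on the same footing as
\cite{AT,AMT}. It uses the local-density description of a wide trap and the
reduction to the O(2) theory, and it is not a rigorous theorem about the
many-body Hamiltonian. Every coefficient is given below by an exact
expression. The decimal values were worked out by hand, and those of $c_2''$
and $c_3''$ involve an extrapolation that we display.

We first relate $T_c$ to the pressure of the uniform gas and solve the HF
model. We then calculate the pressure to third order in $a$ at all orders in
the fugacity. Its behaviour near the transition gives the critical chemical
potential, and integration over the trap gives (\ref{main}). We end by
comparing with \cite{AT} and with experiment.

For the uniform gas with pressure $P$ and chemical potential $\mu$, define
\begin{equation}
x=4a/\lambda_T,\qquad \nu=\mu/k_BT,\qquad p=P\lambda_T^3/k_BT,\qquad
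\rho=\partial_\nu p .
\end{equation}
Condensation starts when $\nu$ reaches its critical value $\nu_c$ at the
centre of the trap. The local value elsewhere is $\nu_c-v$, where $v$ is the
trapping potential in units of $k_BT$. Regarding $p$ and $\rho$ as functions
of $v$, we have
\begin{equation}\label{N}
\cN(x)\equiv N\Big(\frac{\hbar\omega}{k_BT_c}\Big)^3
=\frac{2}{\sqrt\pi}\int_0^\infty\! v^{1/2}\rho\,dv=\langle p\rangle,
\qquad
\langle h\rangle\equiv\int_0^\infty\!\frac{h(v)\,dv}{\sqrt{\pi v}} .
\end{equation}
The ratio $\tau=T_c/T_c^0$ therefore solves
\begin{equation}\label{tau}
\tau^3\,\cN(4\alpha\sqrt\tau)=\zeta_3 .
\end{equation}
Suppose that $\cN=\zeta_3+N_1x+N_2x^2+N_3x^3+\dots$, where $N_2$ and $N_3$ may
be linear in $\ln x$. Let $d_k=-4^kN_k/3\zeta_3$, evaluated at $x=4\alpha$.
Iterating (\ref{tau}) gives $b_1=d_1$ and
\begin{equation}\label{invert}
\tau-1=b_1\alpha+\big(d_2+\tfrac52b_1^2\big)\alpha^2
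+\Big(d_3+\tfrac{11}{2}b_1d_2+\tfrac{187}{24}b_1^3
+\tfrac12b_1\frac{\partial d_2}{\partial\ln\alpha}\Big)\alpha^3+\dots
\end{equation}

Let us begin with the HF model. With $g_s(z)=\sum_{n\ge1}z^n/n^s$, put
\begin{equation}\label{F}
f(w)=g_{3/2}(e^{-w}),\qquad
F(w)=\zeta_{3/2}-f(w)=2\sqrt{\pi w}+\zeta_{1/2}w+O(w^2).
\end{equation}
The function $F$ is increasing and bounded, and it is analytic in $\sqrt w$
near zero. The HF equations are $\rho=f(w)$ and $w=x\rho-\nu$, with
condensation at $w=0$. Hence $\nu_c=\zeta_{3/2}x$ and $v=w+xF(w)$. An
integration by parts in (\ref{N}) reduces the problem to a quadrature (compare
\cite{Zobay}):
\begin{equation}\label{NHF}
\cN_{\rm HF}(x)=\frac1{\Gamma(5/2)}\int_0^\infty(w+xF)^{3/2}F'\,dw .
\end{equation}
This increases with $x$, so (\ref{tau}) has a unique solution $\tau\le1$.
Formal expansion in $x$ gives the coefficients
\begin{equation}\label{J}
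J_k=\frac{1}{k!\,\Gamma(5/2-k)}\int_0^\infty w^{3/2-k}F^kF'\,dw .
\end{equation}
The integrand behaves as $w^{1-k/2}$ at the origin, so $J_k$ is finite for
$k\le3$. For $k=2,3$ we have $(w+xF)^{3/2-k}\le w^{3/2-k}$. By dominated
convergence, $\cN_{\rm HF}$ thus has three continuous derivatives on $x\ge0$,
with Taylor coefficients $J_k$. Simpson's rule in the variable $\sqrt w$ gives
\begin{equation}\label{Jvalues}
J_2=\frac{1}{12\sqrt\pi}\int_0^\infty\frac{F^3dw}{w^{3/2}}\simeq2.3818,\qquad
J_3=-\frac{1}{32\sqrt\pi}\int_0^\infty\frac{F^4dw}{w^{5/2}}\simeq-2.963,
\end{equation}
while $J_1=-3\zeta_3b_1/4\simeq3.0887$.

To find the singular part, use $s=w/F(w)$ as the variable near the origin.
Then $F=4\pi s+\dots$ is analytic in $s$, and
\begin{equation}
(w+xF)^{3/2}dF=[s(s+x)]^{3/2}\sum_{k\ge0}H_ks^k\,ds,\qquad H_0=(4\pi)^{5/2}.
\end{equation}
Fix a small $s_0$ inside the radius of convergence, and let $2x<s_0$. The part
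of (\ref{NHF}) beyond $s_0$ is analytic at $x=0$, since $F/w$ is bounded
there. The part $0<s<2x$ is $x^4$ times a convergent power series, as one sees
by rescaling $s$. The remaining part is
\begin{equation}
\frac1{\Gamma(5/2)}\sum_{j,k\ge0}\binom{3/2}{j}H_k\,x^j
\int_{2x}^{s_0}s^{k+3-j}ds .
\end{equation}
For $j\ne k+4$, the product of $x^j$ and the integral is
$[x^js_0^{k+4-j}-2^{-j}(2x)^{k+4}]/(k+4-j)$. These terms sum absolutely to an
analytic function. For $j=k+4$ the product is $x^{k+4}\ln(s_0/2x)$. Therefore
\begin{equation}\label{HFseries}
\cN_{\rm HF}=\zeta_3+J_1x+J_2x^2+J_3x^3+x^4\,[A(x)+B(x)\ln x],
\end{equation}
with $A$ and $B$ analytic at $x=0$, and
$B(0)=-\binom{3/2}{4}H_0/\Gamma(5/2)=-\pi^2$.

By the implicit function theorem, $\tau(\alpha)$ also has three continuous
derivatives. Equations (\ref{tau}), (\ref{invert}) and (\ref{HFseries}) give
$b_2\simeq18.78$ and prove (\ref{psi}). We thus confirm the value of $b_2$ in
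\cite{Briscese}, but not the divergence of the third derivative. The logarithm
is consistent with the non-analytic MF term found for power-law traps in
\cite{Zobay,ZMK}, which is $\Gamma(-\eta)(\pi x^2)^\eta$ in our notation and
has a pole at the harmonic value $\eta=2$.

To prove (\ref{bound}), note that (\ref{NHF}) is convex in $x$, so
$\cN_{\rm HF}\ge\zeta_3+J_1x$. With $\sigma=|b_1|\alpha$ and $d=1-\tau$,
Eq.~(\ref{tau}) then implies
\begin{equation}
\sigma\le\tfrac13\big[(1-d)^{-7/2}-(1-d)^{-1/2}\big]=d+\tfrac52d^2+\dots
\end{equation}
The coefficient of $d^k$ in $\frac13(1-d)^{-7/2}$ is $77/16<(5/2)^2$ at $k=3$,
and it grows by the factor $(k+\frac72)/(k+1)<\frac52$ at each later step.
Hence $\sigma\le d/(1-\frac52d)$ whenever $d<\frac25$. It follows that
$d\ge\sigma/(1+\frac52\sigma)$, and this inequality is trivial when
$d\ge\frac25$. Thus $d\ge\sigma-\frac52\sigma^2$, which is (\ref{bound}).

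A least-squares fit of the quadratic coefficient at fixed $b_1$ is a weighted
mean of $(\Delta T_c/T_c^0-b_1\alpha)/\alpha^2$. In the HF model it cannot
exceed $29.35$, whatever the fitting range. The function $\psi$ therefore
cannot explain the measured $42\pm2$.

We now leave the HF model and calculate the pressure of the normal gas to third
order. We use a contact interaction in dimensional regularization, which
corresponds to $r_e=0$; the effective range is added later. Energies are in
units of $k_BT$, and momenta are scaled so that the kinetic energy is $k^2$.
At fugacity $z=e^{-v}$ the propagator is $G(K)=(k^2+v-ik_0)^{-1}$, with
$k_0\in2\pi\mathbb Z$, and the loop measure is
$\Tr_K=\sum_{k_0}\pi^{-3/2}\int d^3k$. The particle-hole and particle-particle
bubbles are
\begin{equation}
\Pi_{\rm ph}(Q)=\Tr_KG(K)G(K+Q),\qquad \Pi_{\rm pp}(Q)=\Tr_KG(K)G(Q-K).
\end{equation}

The HF model sums all vacuum diagrams built from tadpoles. At second order the
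only other diagram is $x^2\Phi_2$, which is known \cite{HYL,AT}:
\begin{equation}\label{Phi2}
\Phi_2=\tfrac18\Tr\Pi_{\rm pp}^2=\sum_n\varphi_nz^n,\qquad
\varphi_n=\frac12\sum_{i+j+k=n}\frac{1}{(i+k)(j+k)\sqrt{ijk}} .
\end{equation}
Summation indices are positive integers from here on. At third order we have
this diagram with one tadpole inserted, and the diagrams without tadpoles. In
the latter, each pair of the three vertices is joined by two lines, and the
three bubbles are either all particle-hole or all particle-particle. Their
weights are those of the cubic terms of the ring sum
$-\frac12\Tr\ln(1+x\Pi_{\rm ph})$ and the ladder sum
$-\Tr\ln(1+\frac x2\Pi_{\rm pp})$. They contribute $x^3\Phi_3$, where
\begin{equation}\label{Phi3}
\Phi_3=-\tfrac16\Tr\Pi_{\rm ph}^3-\tfrac1{24}\Tr\Pi_{\rm pp}^3
=\sum_n\chi_nz^n,\qquad
\chi_n=-\tfrac16t_n^{\rm ph}-\tfrac1{24}t_n^{\rm pp},
\end{equation}
and $t_n$ is the coefficient of $z^n$ in the corresponding $\Tr\Pi^3$. We
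shall reduce both coefficients to finite sums of elementary terms.

For the ring, expansion of the Bose factors gives
\begin{equation}
\Pi_{\rm ph}=\sum_m\frac{z^m}{m^{3/2}}\int_0^m ds\,e^{iq_0s-q^2s(m-s)/m}.
\end{equation}
In $\Tr\Pi_{\rm ph}^3$, the sum over $q_0$ sets $s_1+s_2+s_3$ equal to an
integer $j$, with $0<j<n=m_1+m_2+m_3$. The integral over $\bf q$ gives
$(j-\sum_is_i^2/m_i)^{-3/2}$. In the coordinates $s_i/\sqrt{m_i}$ this is
$(R^2-\xi^2)^{-3/2}$, where $\xi$ is the position in the plane $\sum_is_i=j$
and $R^2=j(n-j)/n$. Now $R(R^2-\xi^2)^{-3/2}d^2\xi$ is the area element of the
hyperbolic plane in the Klein model. Each term therefore equals
${\cal A}/[m_1m_2m_3\sqrt{j(n-j)}]$, where $\cal A$ is the hyperbolic area of
the polygon $0\le s_i\le m_i$.

The area follows from the angles. Two sides at distances $Rh$ and $Rh'$ from
the centre, with outward unit normals $\bf e$ and ${\bf e}'$, meet at an angle
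whose cosine is $(hh'-{\bf e}\cdot{\bf e}')/\sqrt{(1-h^2)(1-h'^2)}$. Put
$\beta_i^2=m_i/(n-m_i)$. The sides $s_i=0$ have $h_i=\beta_i\sqrt{j/(n-j)}$
and ${\bf e}_i\cdot{\bf e}_k=-\beta_i\beta_k$. For the sides $s_i=m_i$, the
normals are reversed and $j\to n-j$. If all six sides are present, all angles
are right angles and ${\cal A}=\pi$. If $m_1>j$, the side $s_1=m_1$ is absent,
and $\cal A$ is reduced by the angle between $s_2=0$ and $s_3=0$. That angle
has tangent $\sqrt{(m_1-j)(n-j)/m_2m_3}$. The six possible absences contribute
equally to the sum, so
\begin{equation}\label{tph}
t_n^{\rm ph}=\sum_{m_1+m_2+m_3=n}\ \sum_{j=1}^{n-1}
\frac{\pi-6\arctan\sqrt{(m_1-j)_+(n-j)/(m_2m_3)}}{m_1m_2m_3\sqrt{j(n-j)}},
\end{equation}
where $(y)_+=\max(y,0)$.

For the ladder, we turn the sum over $q_0$ into an integral along the
two-particle cut, $iq_0\to2v+q^2/2+2k^2+i0$. The vacuum part of the bubble is
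then $i\sqrt\pi k$. The medium part is the spatial integral of
$e^{iks+i{\bf q}\cdot{\bf s}/2}/4\pi s$ against the density matrix
$\sum_mz^mm^{-3/2}e^{-s^2/4m}$. Thus $\Pi_{\rm pp}=\sqrt\pi(iqk+D)/q$, with
\begin{align}
D&=\frac2{\sqrt\pi}\sum_m\frac{z^m}{m^{3/2}}\int_0^\infty
ds\,e^{iks-s^2/4m}\sin\frac{qs}2,\\
\Tr\Pi_{\rm pp}^3&=16\sum_lz^{2l}\int_0^\infty\!\!\int_0^\infty
dq\,dk\,\frac kq\,e^{-2l(k^2+q^2/4)}\,{\rm Im}\,(iqk+D)^3 .
\end{align}
Let $P_j$ be the term with $j$ factors of $D$. Then $t_n^{\rm pp}$ is the sum
of $P_j$ over $j=0,\dots,3$ and over all ordered solutions of
$2l+m_1+\dots+m_j=n$. Integrating over $q$ and $k$ and rescaling $s_i$ by
$2\sqrt l$, we find
\begin{equation}\label{tpp}
\begin{split}
P_0&=-\frac{12\pi}{n^4},\qquad\qquad
P_1=-\frac{72\pi n}{(n^2-m_1^2)^{5/2}},\\
P_2&=\frac{24}{l\,(m_1m_2)^{3/2}}\int d\Sigma\,(1-S^2)
\big[e^{-s_1^2-s_2^2}-e^{-S^2}\big],\\
P_3&=\frac{32\sqrt{l/\pi}}{n\,(m_1m_2m_3)^{3/2}}\sum_{i=1}^3(n-2l-2m_i)
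\int d\Sigma\,\big[e^{-s_i^2-(S-s_i)^2}-e^{-S^2}\big].
\end{split}
\end{equation}
Here $S=\sum_is_i$ and $d\Sigma=\prod_ie^{-ls_i^2/m_i}ds_i$, with $s_i>0$.

Only $P_3$ needs more than Gaussian integration. There the $k$ integral gives
a factor $Se^{-S^2/2}$, and the $q$ integral gives
$\frac\pi8\{\sum_i{\rm erf}[(S-2s_i)/\sqrt2]-{\rm erf}(S/\sqrt2)\}$. The
latter vanishes when any $s_i=0$. The operator $\sum_im_i\partial/\partial s_i$
multiplies the total Gaussian weight by $-nS$, so one integration by parts
gives the stated form. The integrals left in (\ref{tpp}) follow from the
standard formula
\begin{equation}
\int_{s_i>0}d^js\,e^{-s\cdot C^{-1}s}
=\frac{\pi^{j/2-1}\sqrt{\det C}}{2^{j-1}}
\Big(\frac\pi2+\sum_{i<k}\arcsin\frac{C_{ik}}{\sqrt{C_{ii}C_{kk}}}\Big),
\qquad j=2,3,
\end{equation}
and its derivatives with respect to $C^{-1}$. For instance,
$t_2^{\rm pp}=-3\pi/4$, $t_3^{\rm pp}=-27\pi/(16\sqrt2)$ and
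$t_3^{\rm ph}=\sqrt2\pi$. Further values are in Table~\ref{tab}.

The effective range replaces $a$ by $a(1+\frac12ar_ek_{\rm rel}^2)$ in the
first-order diagram, where $k_{\rm rel}$ is the relative wave number of the
pair. Averaging over two Bose distributions gives
$\overline{k_{\rm rel}^2}=3\pi g_{5/2}/(\lambda_T^2g_{3/2})$. The first-order
pressure $-\frac x2f^2$ therefore acquires the correction
\begin{equation}
-\varepsilon\,f\,g_{5/2},\qquad \varepsilon=3\pi a^2r_e/\lambda_T^3 .
\end{equation}
As a check, the total third-order coefficient of $z^2$ is
$\pi(2a^3-3a^2r_e)/\lambda_T^3$, in agreement with the Beth-Uhlenbeck formula
\cite{BU}. The low-temperature expansion at order $z^3$ was studied in
\cite{PU}.

We can now collect the terms. Write $\nu_c=\zeta_{3/2}x+\delta$, where
$\delta$ is of second order and still unknown. The tadpole insertion replaces
the argument of $\Phi_2$ by $w=v-xF(v)+\dots$. The shift $\delta$ multiplies
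the density $f+xFF'+\dots$. At fixed $v>0$ and through third order,
\begin{equation}\label{outer}
p=p_{\rm HF}+x^2\Phi_2+x^3(\Phi_3-F\Phi_2')+\delta\,(f+xFF')
-\varepsilon fg_{5/2},
\end{equation}
where primes denote $d/dv$. Lagrange inversion of $v=w+xF(w)$ gives
\begin{equation}\label{pHF}
p_{\rm HF}=g_{5/2}+\frac x2\big(\zeta_{3/2}^2-F^2\big)+\frac{x^2}6(F^3)'
-\frac{x^3}{24}(F^4)''+\dots
\end{equation}

To determine $\delta$ we need $\Phi_2$ and $\Phi_3$ at small $v$. Logarithms
arise only from $q_0=0$ and $\sqrt v\ll q\ll1$. At $q_0=0$, the Matsubara mode
$k_0$ contributes
$\sqrt\pi\,{\rm Re}\int_0^1dy\,[v+q^2(1-y^2)/4+ik_0]^{-1/2}$ to
$\Pi_{\rm ph}$, and the same with $k_0\to yk_0$ to $\Pi_{\rm pp}$. The zero
mode gives $\Pi_0=(2\sqrt\pi/q)\arctan(q/2\sqrt v)$ in both cases. The other
modes are analytic in $v$ and $q^2$, and their regularized sum gives
\begin{equation}
\begin{split}
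\Pi_{\rm ph}&=\Pi_0+\zeta_{1/2}-\zeta_{-1/2}(v+q^2/6)+\dots,\\
\Pi_{\rm pp}&=\Pi_0+2\zeta_{1/2}+\zeta_{-1/2}(2v+2q^2/3)+\dots
\end{split}
\end{equation}
We expand $\Pi_0$ in $\sqrt v/q$ and pick out the terms $dq/q$. The integral
of $\Pi_0^3$ gives $-2\pi^4\ln v$, and that of $\Pi_0^2$ gives
$16\pi^{3/2}\sqrt v\ln v$. Terms linear in $\Pi_0$ give no logarithm. The
$q^2$ terms cancel in the combination (\ref{Phi3}), and we obtain
\begin{equation}\label{small}
\begin{split}
\Phi_2&={\rm const}+2\pi^{3/2}\sqrt v\,(\ln v+\kappa_2)-\gamma v+\dots,\\
\Phi_3&=\frac{5\pi^4}{12}\ln v+{\rm const}
+2\pi^{3/2}\sqrt v\,\big[(-6\zeta_{1/2}+2\zeta_{-1/2}v)\ln v+\kappa_3\big]
+\dots
\end{split}
\end{equation}
The omitted terms are higher powers of $\sqrt v$ and, in $\Phi_3$, terms
$v^{k+1/2}\ln v$ with $k\ge2$.

The constants $\kappa_2$, $\kappa_3$ and $\gamma$ are fixed by the
coefficients already calculated. On $|z|=1$ the propagators are singular only
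at $z=1$, so (\ref{small}) governs the large-$n$ behaviour of $\varphi_n$ and
$\chi_n$. We use $g_s(e^{-v})=\Gamma(1-s)v^{s-1}+\zeta_s+O(v)$ and its
derivative with respect to $s$. They show that the sequences
\begin{equation}\label{XY}
\begin{split}
X_n&=n^{3/2}\varphi_n-\pi\ln n,\\
Y_n&=n^{3/2}\chi_n+\frac{5\pi^4}{12}\sqrt n
+3\pi\Big(2\zeta_{1/2}+\frac{\zeta_{-1/2}}n\Big)\ln n
\end{split}
\end{equation}
tend to limits $X$ and $Y$, with corrections $O(1/n)$, and that
\begin{equation}\label{kappas}
\begin{gathered}
\kappa_2=-\frac X\pi-\theta,\qquad \kappa_3=-\frac Y\pi+6\zeta_{1/2}\theta,\\
\gamma=\sum_n\frac{X_n-X}{\sqrt n}+X\zeta_{1/2}-\pi\zeta'(\tfrac12),
\end{gathered}
\end{equation}
where $\theta=\Gamma'(-\frac12)/\Gamma(-\frac12)\simeq0.03649$.

\begin{table}[t]
\centering
\begin{tabular}{c|ccccc}
$n$&$\varphi_n$&$t_n^{\rm ph}$&$t_n^{\rm pp}$&$X_n$&$Y_n$\\ \hline
2&0&0&$-2.35619$&$-2.177586$&37.9172\\
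3&0.125000&4.44288&$-3.74868$&$-2.801873$&36.3039\\
4&0.157135&5.98379&$-3.08547$&$-3.098093$&35.3847\\
5&0.159655&6.46774&$-2.21300$&$-3.271196$&34.8008\\
6&0.152698&6.53475&$-1.46148$&$-3.384782$&34.3990
\end{tabular}
\caption{The finite sums (\ref{Phi2}), (\ref{tph}) and (\ref{tpp}), which
vanish for $n=1$, and the sequences (\ref{XY}).}\label{tab}
\end{table}

Extrapolating Table~\ref{tab} with a cubic polynomial in $1/n$ gives
$(X,Y)=(-3.9328,32.253)$ from $n=2,\dots,5$, and $(-3.9329,32.257)$ from
$n=3,\dots,6$. We adopt $X=-3.933$ and $Y=32.257$, with an estimated (not
rigorous) uncertainty of $0.02$ in $Y$. In the tails $n>6$ of all sums we use
$X_n\simeq X+3.19/n+0.59/n^2$ and $Y_n\simeq Y+13.5/n-4.0/n^2$. Then
\begin{equation}
\kappa_2\simeq1.2154,\qquad\kappa_3\simeq-10.59,\qquad\gamma\simeq27.36 .
\end{equation}

Let us now locate the transition. For $v\ll1$, the pressure is a power series
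in $v$ plus the pressure of the three-dimensional O(2) theory with action
density $\frac12(\nabla\phi)^2+\frac12\bar m^2\phi^2+\frac{u}{24}(\phi^2)^2$
\cite{Baym,AT,AMT}. In the $\overline{\rm MS}$ scheme at the scale
$\bar\Lambda=u/3$, this theory is critical at
\begin{equation}\label{R}
\bar m^2=\cR u^2,\qquad\cR=0.001920(2),
\end{equation}
according to the lattice calculation \cite{AM}. Measure lengths in units of
$\lambda_T$, and put $u=24\pi^2\tilde x$ and $\bar m^2=\cR u^2+4\pi\tilde v$.
The one-loop matching relations, Eqs.~(1.15), (3.5), (3.14) and (3.24) of
\cite{AMT}, read
\begin{equation}\label{match}
\tilde x=x\,[1-3\zeta_{1/2}x+O(x^2,xv)],\qquad
\tilde v=v\,[1-\zeta_{1/2}x+O(x^2,xv)] .
\end{equation}
The leading operators left out are $\phi^6$, with coefficient $O(x^3)$, and
quartic terms with two gradients, with coefficients $O(x^2)$. By dimensional
analysis they shift the critical point only at order $x^5$. Through order
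$x^3$ they contribute to $p$ only terms $O(v^{3/2})$.

The three-loop free energy density of the O(2) theory is
\begin{equation}
-\frac{\bar m^3}{6\pi}+\frac{u\bar m^2}{3(4\pi)^2}
+\frac{2u^2\bar m}{9(4\pi)^3}\Big(\ln\frac{\bar\Lambda}{4\bar m}+1\Big).
\end{equation}
This is the one-component result of \cite{BN}, with the O(2) factors $2$,
$\frac83$, $\frac{32}9$ and $\frac83$ for the one-loop, two-loop, chain and
basketball diagrams. For $\tilde v\gg\tilde x^2$ the O(2) pressure is
therefore
\begin{equation}\label{inner}
p_{\rm O(2)}=\frac{4\sqrt\pi}3\tilde v^{3/2}-2\pi\tilde x\tilde v
+2\pi^{3/2}\tilde x^2\sqrt{\tilde v}\,
\Big(\ln\frac{\tilde v}{\tilde x^2}+c_0\Big)+\dots,
\end{equation}
with $c_0=144\pi^2\cR-3\ln\pi-2$. The term of order $\tilde x^k$ is
proportional to $\tilde v^{(3-k)/2}$, up to logarithms. In particular, the
four-loop term contains no $\sqrt v$. The coefficient of $\sqrt v$ in $p$ is
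thus known through order $x^3$ from (\ref{match}) and (\ref{inner}) alone. In
(\ref{outer}) the same coefficient contains $\delta$, because
$f=\zeta_{3/2}-2\sqrt{\pi v}+\dots$. Equating the two determines $\delta$.

The effective-range term requires a contribution $\zeta_{5/2}\varepsilon$ to
$\delta$. We therefore write
$\delta=\pi Lx^2+\pi L_3x^3+\zeta_{5/2}\varepsilon$, and compare the
coefficients of $2\pi^{3/2}\sqrt v$ using (\ref{F}), (\ref{pHF}) and
(\ref{small}). At order $x^2$,
\begin{equation}
1+\ln v+\kappa_2-L=\ln(v/x^2)+c_0 .
\end{equation}
At order $x^3$, with the terms in the order in which they appear in
(\ref{outer}),
\begin{multline}
-\tfrac52\zeta_{1/2}+\big[\kappa_3-6\zeta_{1/2}\ln v\big]
+\Big[\frac\gamma\pi-\tfrac12\zeta_{1/2}(\ln v+\kappa_2+2)\Big]
+\big[\tfrac32\zeta_{1/2}L-L_3\big]\\
=-\tfrac{13}2\zeta_{1/2}\big[\ln(v/x^2)+c_0\big]+5\zeta_{1/2}.
\end{multline}
In both equations $\ln v$ cancels, as it must. The critical chemical potential
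of the uniform gas through third order is thus
\begin{equation}\label{nuc}
\begin{split}
\nu_c&=\zeta_{3/2}x+\pi Lx^2+\pi L_3x^3+\zeta_{5/2}\varepsilon,\\
L&=\ln(\pi^3x^2)+\kappa_2+3-144\pi^2\cR\simeq2\ln(a/\lambda_T)+7.693,\\
L_3&=-5\zeta_{1/2}L+\kappa_3+\gamma/\pi+(6\kappa_2-2)\zeta_{1/2}
\simeq7.302\,L-9.61 .
\end{split}
\end{equation}
The second-order term equals $[32\pi\ln(a/\lambda_T)+386.7](a/\lambda_T)^2$.
This reproduces the result that \cite{AT,AMT} obtained from the two-loop
self-energy, and so it tests both the matching and the extrapolation.

It remains to integrate over the trap. The expansion (\ref{outer}) fails in
the critical region $v\lesssim x^2$. There $\rho-\zeta_{3/2}=O(x)$, since
$\langle\phi^2\rangle/u$ is a function of $\tilde v/\tilde x^2$ that stays
finite at the transition \cite{AM}. The most singular terms of the truncated
expansion of $\rho-\zeta_{3/2}$ are, order by order, $\sqrt v$, $x$,
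$x^2v^{-1/2}\ln(v/x^2)$ and $x^3/v$. With the weight $v^{1/2}$ of (\ref{N}),
the true function and each of these terms contribute $O(x^4)$ on $0<v<x^2$.
Using (\ref{outer}) in this region therefore causes an error $O(x^4)$.

For $v>x^2$, the error is dominated by the first omitted term. The mass of the
O(2) theory runs exactly as $d\bar m^2/d\ln\bar\Lambda^2=4\pi^2\tilde x^2$
\cite{AMT}. The leading logarithms of (\ref{inner}) then follow from replacing
$\tilde v$ by $\tilde v+\pi\tilde x^2\ln(\tilde v/\tilde x^2)$ in its first
term. At fourth order this gives $\frac12\pi^{5/2}x^4v^{-1/2}\ln^2(v/x^2)$,
which contributes to $\cN$
\begin{equation}\label{log4}
\frac{\pi^2}2x^4\int_{x^2}^1\frac{dv}v\,\ln^2\frac v{x^2}
=-\frac{4\pi^2}3x^4\ln^3x .
\end{equation}
The other fourth-order terms have fewer logarithms or are integrable at $v=0$,
and they give $O(x^4\ln^2x)$. Higher orders carry extra powers of $x/\sqrt v$
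and give $O(x^4)$.

Through third order we may thus insert (\ref{outer}) into (\ref{N}) term by
term. This gives $N_1=J_1$ and
\begin{equation}\label{N23}
\begin{split}
N_2&=J_2+\langle\Phi_2\rangle+\pi\zeta_2L,\\
N_3&=J_3+\langle\Phi_3\rangle-\langle F\Phi_2'\rangle+\pi KL+\pi\zeta_2L_3
+\frac{3\pi r_e}{64a}K_r .
\end{split}
\end{equation}
The two quadratures are
\begin{equation}
K=\langle FF'\rangle\simeq4.1076,\qquad
K_r=\langle f\,(\zeta_{5/2}-g_{5/2})\rangle\simeq0.6012 .
\end{equation}
The other constants are convergent series. Showing the part $n\le6$ and the
tail separately, they are
\begin{equation}
\begin{split}
\langle\Phi_2\rangle&=\sum_n\frac{\varphi_n}{\sqrt n}\simeq0.2845+0.8211,\qquad
\langle\Phi_3\rangle=\sum_n\frac{\chi_n}{\sqrt n}\simeq-1.563-14.503,\\
-\langle F\Phi_2'\rangle&=\sum_{n,k}\frac{n\varphi_n}{k^{3/2}}
\Big(\frac1{\sqrt n}-\frac1{\sqrt{n+k}}\Big)\simeq0.986+12.578 .
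\end{split}
\end{equation}
Equations (\ref{invert}), (\ref{nuc}), (\ref{log4}) and (\ref{N23}) establish
(\ref{main}) and give exact expressions for all its coefficients. In
particular,
\begin{equation}
c_3'=-\frac{32\pi\zeta_2}{3\zeta_3}
\Big(\frac{4K}{\zeta_2}-20\zeta_{1/2}+\frac{11}2b_1\Big),\qquad
c_3^r=-\frac{\pi K_r}{\zeta_3},
\end{equation}
which depend neither on $\cR$ nor on the extrapolation. For $r_e=0$ we have
$N_2\simeq3.487+5.168L$ and $N_3\simeq-55.11+50.64L$. With
$L_0=2\ln\alpha+7.693$, the shift becomes
\begin{equation}\label{final}
\frac{\Delta T_c}{T_c^0}\simeq-3.426\,\alpha+(13.87-22.93\,L_0)\,\alpha^2
+\Big(1035-466.6\,L_0-1.571\,\frac{r_e}a\Big)\alpha^3,
\end{equation}
which is equivalent to (\ref{values}).

The error quoted in (\ref{R}) and our estimate of the extrapolation error
amount to about $0.1$ in $c_2''$ and a few units in $c_3''$. A recent lattice
study \cite{lattice} revises $\cR$, so that the constant $386.7$ found above
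becomes $387.99(36)$. Adopting it raises $L_0$ by $0.025$ in (\ref{final}),
and gives $c_2''\simeq-163.1$ and $c_3''\simeq-2567$.

Let us explain why our $c_2''$ differs from that of \cite{AT}, although we use
the same second-order pressure and the same second-order $\nu_c$. In
\cite{AT}, the particle number is truncated at order $a^2$ at a fixed central
value of $\nu$, and only afterwards is $\nu$ set to $\nu_c$. With
$\nu_1=\zeta_{3/2}x$, the constant part of the tadpole turns the ideal-gas
number into $g_3(e^{\nu-\nu_1})$. This contains the non-analytic term
$h(\nu_1-\nu)$, where $h(y)=\frac12y^2(\frac32-\ln y)$, which vanishes at
$\nu=\nu_1$. Its expansion to second order in $\nu_1$, however, is
\begin{equation}
\tfrac34\nu^2-\nu_1\nu-\tfrac12(\nu-\nu_1)^2\ln(-\nu).
\end{equation}
These three terms appear in Eq.~(3.9) of \cite{AT}, and at $\nu=\nu_1$ they
leave $-\nu_1^2/4$. The discarded terms are proportional to
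$\nu_1^k\nu^{2-k}$ with $k\ge3$, so all of them are of second order at the
transition. They add up to
\begin{equation}
\nu_1^2\sum_{k\ge3}\frac1{k(k-1)(k-2)}=\frac{\nu_1^2}4
\end{equation}
and cancel the leftover term. Expanding at fixed distance $v$ from the
transition, as in (\ref{outer}), avoids the problem.

The term $4\zeta_{3/2}^2/3\zeta_3\simeq7.57$ must therefore be removed from
the constant $C_2\simeq21.4$ in Eq.~(3.12) of \cite{AT}. This leaves the
$13.87$ of (\ref{final}). The HF model gives an independent test. Restricted
to the HF diagrams, the formula of \cite{AT} would give $b_2\simeq26.3$,
whereas the exact solution (\ref{NHF}) gives $18.78$, as does \cite{Briscese}.

Equation (\ref{final}) also shows where the expansion can be used. In units of
$\alpha^2$ and for $r_e=0$, the second- and third-order terms are $80$ and
$12$ at $\alpha=0.005$, $49$ and $17$ at $\alpha=0.01$, and $17$ and $22$ at
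$\alpha=0.02$. The measured curvature comes from $\alpha\gtrsim0.01$
\cite{Smith,SH}, where the third order is not small. The mismatch between the
second-order formula and those data, noted in \cite{Briscese}, is therefore no
evidence against the role of critical fluctuations. For the same reason we do
not claim that (\ref{final}) describes the whole measured range. We have also
taken $N\to\infty$ before expanding in $\alpha$, which requires
$\alpha N^{1/6}\gg1$ \cite{AT,ZMK}. Finite-size corrections are included
neither in (\ref{main}) nor in (\ref{bound}).

In summary, we have obtained the condensation temperature of a harmonically
trapped Bose gas, and the critical chemical potential of the uniform gas,
through third order in the scattering length. We have also found the leading
fourth-order logarithm in $T_c$ and corrected the second-order constant. In
the semiclassical HF model the first singular term is $\alpha^4\ln\alpha$, and
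the bound (\ref{bound}) shows that the observed curvature of $\Delta T_c$ must
originate outside that model.

\begin{thebibliography}{99}
\bibitem{Anderson} M.H. Anderson et al., Science \textbf{269}, 198 (1995).
\bibitem{Davis} K.B. Davis et al., Phys. Rev. Lett. \textbf{75}, 3969 (1995).
\bibitem{Dalfovo} F. Dalfovo, S. Giorgini, L.P. Pitaevskii, S. Stringari,
Rev. Mod. Phys. \textbf{71}, 463 (1999).
\bibitem{Baym} G. Baym, J.-P. Blaizot, M. Holzmann, F. Lalo\"e, D. Vautherin,
Phys. Rev. Lett. \textbf{83}, 1703 (1999).
\bibitem{AM} P. Arnold, G. Moore, Phys. Rev. Lett. \textbf{87}, 120401 (2001);
Phys. Rev. E \textbf{64}, 066113 (2001).
\bibitem{KPS} V.A. Kashurnikov, N.V. Prokof'ev, B.V. Svistunov,
Phys. Rev. Lett. \textbf{87}, 120402 (2001).
\bibitem{AMT} P. Arnold, G. Moore, B. Tom\'a\v{s}ik, Phys. Rev. A \textbf{65},
013606 (2001). Equation numbers refer to arXiv:cond-mat/0107124.
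\bibitem{GPS} S. Giorgini, L.P. Pitaevskii, S. Stringari, Phys. Rev. A
\textbf{54}, R4633 (1996).
\bibitem{DS} A. Deuchert, R. Seiringer, \emph{Semiclassical approximation and
critical temperature shift for weakly interacting trapped bosons},
arXiv:2009.00992.
\bibitem{Briscese} F. Briscese, \emph{Interaction effects on atomic laboratory
trapped Bose-Einstein condensates}, arXiv:1307.6135.
\bibitem{Smith} R.P. Smith, R.L.D. Campbell, N. Tammuz, Z. Hadzibabic,
Phys. Rev. Lett. \textbf{106}, 250403 (2011).
\bibitem{SH} R.P. Smith, Z. Hadzibabic, \emph{Effects of interactions on
Bose-Einstein condensation of an atomic gas}, arXiv:1203.2063.
\bibitem{Zobay} O. Zobay, J. Phys. B \textbf{37}, 2593 (2004).
\bibitem{ZMK} O. Zobay, G. Metikas, H. Kleinert, Phys. Rev. A \textbf{71},
043614 (2005), arXiv:cond-mat/0411133.
\bibitem{AT} P. Arnold, B. Tom\'a\v{s}ik, Phys. Rev. A \textbf{64}, 053609
(2001). Equation numbers refer to arXiv:cond-mat/0105147.
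\bibitem{Kastening} B. Kastening, \emph{Non-universal critical quantities from
variational perturbation theory and their application to the BEC temperature
shift}, arXiv:cond-mat/0406035.
\bibitem{HYL} K. Huang, C.N. Yang, J.M. Luttinger, Phys. Rev. \textbf{105},
776 (1957).
\bibitem{BU} E. Beth, G.E. Uhlenbeck, Physica \textbf{4}, 915 (1937).
\bibitem{PU} A. Pais, G.E. Uhlenbeck, Phys. Rev. \textbf{116}, 250 (1959).
\bibitem{BN} E. Braaten, A. Nieto, Phys. Rev. D \textbf{51}, 6990 (1995).
\bibitem{lattice} \emph{Lattice corrections and the determination of critical
couplings in two- and three-dimensional $\phi^4$ theories}, arXiv:2612.50183,
Eq.~(A21).
\end{thebibliography}

\end{document}
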